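\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,mathtools,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dcut}{\mathrm{D}_{\mathrm{cut}}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\wrk}{wr}

\title{The Log-Rank Conjecture: Density Increments and Many Players}
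\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-rank conjecture is equivalent to the existence of large monochromatic rectangles in low-rank Boolean matrices. We show that it is enough to find large rectangles whose density exceeds the average by $1/\polylog(r)$, where $r$ is the rank, provided that they can still be found after a small fraction of the ones is deleted. It is also enough to write the matrix as a short signed sum of rectangles whose total area is $\polylog(r)$ times the number of ones.

Both equivalences follow from our main result, a regularity lemma for bounded low-rank matrices. Given $s$ rectangles of relative size at least $1/s$, a protocol of cost $\poly(\log r,\log s)$ makes the density of a typical rectangle, within a typical leaf, close to the density of that leaf.

We extend the method to tensors of unbounded order. If every two-party cut of an $\ell$-party Boolean function has deterministic complexity at most $c$, then the function has a number-in-hand protocol of cost $(\ell c)^{O(\log^2\ell)}$. A nearly quadratic loss is necessary already for three players.
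\end{abstract}

\section{Introduction}

For a Boolean matrix $M$, let $\D(M)$ be its deterministic communication complexity. The logarithm of the real rank of $M$ is a lower bound on $\D(M)$, and Lov\'asz and Saks asked whether this bound is always tight up to a polynomial. Throughout, $r\ge 2$ is an upper bound on the rank.

\begin{conjecture}[Log-rank conjecture \cite{LS88}]\label{conj:logrank}
Every Boolean matrix $M$ of rank at most $r$ satisfies $\D(M)\le\polylog(r)$.
\end{conjecture}

The best published upper bound is $O(\sqrt r)$, proved by Sudakov and Tomon \cite{ST} after work of Lovett \cite{Lov16}. The best lower bound is $\Omega(\log^2 r)$, proved by Pabbaraju \cite{Pab26} after the nearly quadratic bounds of \cite{GPW18,BBGJK}. We do not settle the conjecture or improve either bound. Our results reduce what a proof of it has to supply, and enlarge what such a proof would give.

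Write $\mu(R)$ for the \emph{size} of a set $R$ of entries, meaning the fraction of all entries that it contains. Write $\avg(R)$ for its \emph{density}, the average of $M$ over $R$. Nisan and Wigderson \cite{NW95} showed that the conjecture amounts to finding a monochromatic rectangle of size $2^{-\polylog(r)}$. Gavinsky and Lovett \cite{GL14} showed that the rectangle may have an $O(1/r)$ fraction of wrong entries. They deduced that a cheap randomized protocol for $M$ would suffice; Lov\'asz and Saks \cite{LS93} had shown the same for a nondeterministic one. More recently, Hambardzumyan, Lovett and Shirley \cite{HLS25} proved that $M$ is a $\pm1$-sum of $O(r\log r)$ rectangles, so that the remaining task is to get rid of the cancellations in this sum.

Each of these formulations asks for an object that is correct on every entry, or whose error is polynomially small in $r$. We show that much weaker, average-case objects are enough. The tool is the following regularity lemma.

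\begin{theorem}[Main Theorem]\label{thm:main}
Let $M$ be a matrix of rank at most $r$ with entries in $[0,1]$, and let $0<\delta<1$ and $s\ge2$. Let $R_1,R_2,\ldots$ be a list of at most $s$ rectangles, each of size at least $1/s$. There is a deterministic protocol of cost $\poly(\log r,\log s,1/\delta)$ whose leaves $Q$ satisfy
\[
\sum_i\sum_Q \mu(R_i\cap Q)\,\bigl|\avg(R_i\cap Q)-\avg(Q)\bigr|\;\le\;\delta\sum_i\mu(R_i).
\]
\end{theorem}

The error is relative to the sizes of the rectangles, yet the cost is only polylogarithmic in $s$. The weak regularity lemma of Frieze and Kannan \cite{FK99} gives such a guarantee at cost $\poly(s/\delta)$. Without the rank assumption a power of $s$ is necessary. To see this, let $M$ record whether two $\sqrt s$-subsets of $[s]$ intersect, and let $R_i$ consist of the pairs that both contain $i$. A protocol as in the theorem then computes $M$ with error $O(\delta)$, which for a small constant $\delta$ takes $\Omega(\sqrt s)$ bits \cite{BFS86}.

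\paragraph*{Density increments and average cancellation.}
In the next two conjectures, $L=(2\log r)^C$ for some absolute constant $C\ge1$. The first replaces a monochromatic rectangle by one that is only slightly denser than the whole matrix.

\begin{conjecture}[Density increment]\label{conj:increment}
Let $M$ be a Boolean matrix of rank at most $r$ and density $0<p\le 1/2$. Let $G$ be a set of $1$-entries that omits at most a $1/L$ fraction of them. Then there is a rectangle $R$ with
\[
\mu(R)\ge 2^{-L}p\qquad\text{and}\qquad \mu(G\cap R)\ge (p+1/L)\,\mu(R).
\]
\end{conjecture}

The second keeps the signed decompositions of \cite{HLS25} and only limits their total area. A partition of the ones has total area exactly $p$.

\begin{conjecture}[Small area]\label{conj:area}
Every Boolean matrix $M$ of rank at most $r$ and density $p$ can be written as $M=\sum_{i=1}^t\pm\mathbf 1_{R_i}$, where the $R_i$ are rectangles, $t\le 2^L$, and $\sum_i\mu(R_i)\le Lp$.
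\end{conjecture}

\begin{theorem}\label{thm:equiv}
Each of Conjectures~\ref{conj:increment} and~\ref{conj:area} is equivalent to the log-rank conjecture.
\end{theorem}

So the cancellations need not be removed. They only need to be polylogarithmic on average, and they may remain huge on individual entries.

\begin{question}
Does Conjecture~\ref{conj:increment} still imply the log-rank conjecture if it is assumed only when $G$ is the set of all $1$-entries?
\end{question}

\paragraph*{Tensors.}
A Boolean tensor $T:X_1\times\dots\times X_\ell\to\{0,1\}$ defines a problem for $\ell\ge2$ players, where player $j$ sees only $x_j$ and all messages are broadcast. Let $\D(T)$ be its deterministic complexity. Splitting the players into two teams turns $T$ into a matrix. Let $\Dcut(T)$ be the largest communication complexity of such a matrix, so that $\Dcut(T)\le \D(T)$.

Draisma, Kushilevitz and Weinreb \cite{DKW11} asked how large the gap can be, and proved that its randomized and nondeterministic analogues are exponential. They also asked whether the log-rank conjecture for matrices implies the one for tensors, which is stated in \cite{HLS25} as a separate conjecture. Gavinsky \cite{Gav23} bounded the gap for three players of whom one only listens, and left the general case open. We bound it for any number of players.

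\begin{theorem}\label{thm:tensors}
If $T$ is a Boolean tensor of order $\ell$ and $\Dcut(T)\le c$, where $c\ge 2$, then
\[\D(T)\le(\ell c)^{O(\log^2\ell)}.\]
\end{theorem}

The rank of each cut is at most the tensor rank, so we obtain the following.

\begin{corollary}
The log-rank conjecture holds if and only if every Boolean tensor of order $\ell$ and tensor rank at most $r$ satisfies $\D(T)\le(\ell\log r)^{O(\log^2\ell)}$.
\end{corollary}

Some dependence on $\ell$ is unavoidable \cite{Li11}. We also show that the dependence on $c$ cannot be linear.

\begin{theorem}\label{thm:gap}
For every $n\ge2$ there is a Boolean tensor $T$ of order $3$ with $\Dcut(T)=O(n\log n)$ and $\D(T)=\Omega(n^2\log n)$.
\end{theorem}

\paragraph*{Techniques.}
Choose one of the rectangles $R_i$ at random and give the players an input from it. They exchange random guesses of $i$ until further guesses carry no information. This is the pinning, or correlation rounding, of \cite{Mon08,BRS11}. Afterwards each player can produce an input that lies on her side of many independently chosen rectangles at once. If sharing one rectangle changed the average of $M$, then $M$ would contain a noisy copy of unique disjointness, and low rank rules this out. That step is modeled on Razborov's quantum lower bound \cite{Raz03}. The approximate degree of OR was used for the log-rank problem of AND-functions in \cite{KLMY21}.

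For tensors, we test a team's input against a few sampled slices. This resembles sifting \cite{KLM24}, and the analysis is a PAC-Bayesian bound \cite{McA99}. To pass from boxes to protocols we replace rank halving by a weighted rank, a variant of Strassen's upper support functional \cite{Str91}. It plays the role that degree plays in the decision tree bound of \cite{Mid04}.

\paragraph*{Organization.}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:equiv} derives Theorem~\ref{thm:equiv} from it. Theorems~\ref{thm:tensors} and~\ref{thm:gap} are proved in Sections~\ref{sec:tensors} and~\ref{sec:gap}.

\section{Proof of the Main Theorem}\label{sec:main}

We state the auxiliary claims for tensors, because they are needed again later. A \emph{box} is a product $A_1\times\dots\times A_\ell$. All protocols are deterministic, and their leaves partition the domain into boxes. A \emph{$j$-slice} of $T$ is obtained by fixing $x_j$. We say that $T$ has \emph{flattening rank} at most $r$ if, for each $j$, its $j$-slices span a space of dimension at most $r$. For a matrix this is the usual rank.

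Entropy $H$, mutual information $I$ and relative entropy $\KL$ are measured in nats, and $\log$ has base $2$. We use Pinsker's inequality in the form $\TV\le\sqrt{\KL}$, where $\TV$ is total variation distance.

A \emph{sampler} is a randomized map $\phi:\Omega^k\to X_j$ whose output distribution does not depend on the order of its $k$ arguments. Different samplers use independent randomness. The first claim says that a bounded tensor of low rank cannot tell whether the players share one argument.

\begin{claim}\label{cl:plant}
For $0<\delta<1$ there is an integer $k=k(\ell,r,\delta)\le\poly(\ell,\log r,1/\delta)$ with the following property. Let $T$ have entries in $[0,1]$ and flattening rank at most $r$. Let $\sigma$ be a distribution on a finite set $\Omega$, and let $\phi_j:\Omega^k\to X_j$ be samplers.

Let $F_0$ be the expectation of $T$ on their outputs when all $\ell k$ arguments are drawn independently from $\sigma$. Let $F(a)$ be the same expectation when the first argument of every sampler is set to $a$. Then $\E_{a\sim\sigma}|F(a)-F_0|\le\delta$.
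\end{claim}

\begin{proof}
Set $d_0=\lceil \ell\log r+\log(8/\delta)\rceil$, $m=\lceil 9d_0^2/\delta\rceil$ and $k=\lceil16\ell^2m^3/\delta\rceil$, and suppose that the conclusion fails. One of the sets $\{F>F_0\}$ and $\{F<F_0\}$ contributes more than $\delta/2$ to the expectation. Let $\sigma'$ be $\sigma$ conditioned on that set. Then $\sigma'\le(2/\delta)\sigma$ and $|\E_{\sigma'}F-F_0|\ge\delta/2$.

For $0\le q\le m$, let $G(q)$ be the expectation of $T$ when the first $q$ arguments are common to all samplers and drawn independently from $\sigma'$, while all other arguments are drawn independently from $\sigma$. Thus $G(q)\in[0,1]$ and $|G(1)-G(0)|\ge\delta/2$. We will show that its finite differences satisfy
\begin{equation}\label{eq:diff}
|\Delta^dG(0)|\le r^\ell(2m)^{-d}\qquad(1\le d\le m).
\end{equation}

For each $j$, choose among the $j$-slices a basis of their span that has maximum volume. By Cramer's rule, every $j$-slice is a combination of these with coefficients in $[-1,1]$. Expanding one coordinate at a time writes $T$ as a sum of at most $r^\ell$ products $\prod_jf_j(x_j)$ with $|f_j|\le1$. It suffices to bound the contribution of one product by $(2m)^{-d}$.

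Put $g_j(a_1,\dots,a_k)=\E f_j(\phi_j(a_1,\dots,a_k))$. This function is symmetric and bounded by $1$ in absolute value. Let $E_i$ be the operator that averages the $i$th argument over $\sigma$. The contribution to $\Delta^dG(0)$ is obtained by applying
\[
\prod_{i=1}^d\bigl(\mathrm{id}^{\otimes\ell}-E_i^{\otimes\ell}\bigr)=\prod_{i=1}^d\ \sum_{j=1}^\ell E_i^{\otimes(j-1)}\otimes(\mathrm{id}-E_i)\otimes \mathrm{id}^{\otimes(\ell-j)}
\]
to $g_1\otimes\dots\otimes g_\ell$, averaging all arguments after the $d$th, and evaluating at common arguments $a_1,\dots,a_d\sim\sigma'$. Expanding the product gives $\ell^d$ terms, one for each partition $[d]=Z_1\sqcup\dots\sqcup Z_\ell$. The term is $\E_{\sigma'}\prod_jh_j$, where
\[
h_j=\prod_{i\in Z_j}(\mathrm{id}-E_i)\prod_{i\in[k]\setminus(Z_1\cup\dots\cup Z_j)}E_i\ g_j .
\]

Fix the arguments in $Z_1\cup\dots\cup Z_{j-1}$. Then $g_j$ is a symmetric function of the remaining $k'\ge k/2$ arguments, and $h_j$ is its Efron--Stein component on $Z_j$. The $\binom{k'}{|Z_j|}$ components on sets of this size are orthogonal and have equal norms. Hence $\E_\sigma h_j^2\le(2d/k)^{|Z_j|}$. Changing the measure and applying Cauchy--Schwarz gives
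\[
\E_{\sigma'}|h_j|\le\bigl(4d/(\delta k)\bigr)^{|Z_j|/2},
\]
where the expectations are over the arguments in $Z_j$. Since $h_j$ depends only on $Z_1\cup\dots\cup Z_j$, we can integrate over $Z_\ell,Z_{\ell-1},\dots,Z_1$ in this order. Each term is therefore at most $(4d/(\delta k))^{d/2}$ in absolute value. Their sum is at most $(4\ell^2d/(\delta k))^{d/2}\le(2m)^{-d}$, which proves \eqref{eq:diff}.

Now truncate Newton's formula $G(q)=\sum_{d\le q}\binom qd\Delta^dG(0)$ at degree $d_0$. By \eqref{eq:diff}, the resulting polynomial $P$ is within $r^\ell2^{-d_0}\le\delta/8$ of $G$ on $\{0,\dots,m\}$. In particular $|P(1)-P(0)|\ge\delta/4$. We use the Ehlich--Zeller and Rivlin--Cheney inequality, as stated in \cite{NS94}: if $b_1\le P\le b_2$ on $\{0,\dots,m\}$ and $|P'|\ge\gamma$ somewhere in $[0,m]$, then $(\deg P)^2\ge \gamma m/(\gamma+b_2-b_1)$. It gives $d_0^2\ge\delta m/8$, contradicting the choice of $m$.
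\end{proof}

The second claim says that a player who has nothing informative to send has a good sampler.

\begin{claim}\label{cl:pin}
Let $(J,\bx)$ be finite random variables, where $J$ takes at most $s$ values, and let $\eta>0$ and $k\ge2$. One of the following holds.
\begin{enumerate}
\item Some function $U$ of $\bx$, of length at most $k\lceil\log s\rceil$ bits, has $I(U;J)\ge\eta$.
\item There is a sampler $\phi$ such that, for independent copies $J_1,\dots,J_k$ of $J$, the pair $(J_1,\phi(J_1,\dots,J_k))$ is within total variation distance $\sqrt{k\eta}$ of $(J,\bx)$.
\end{enumerate}
\end{claim}

\begin{proof}
Given $\bx$, draw $J'_1,\dots,J'_k$ independently from the conditional law of $J$. Suppose first that $I(J'_k;J'_{<k})\ge\eta$. Then the randomized message $J'_{<k}$ has information at least $\eta$ about $J$. The randomness used to produce it is independent of $J$, so some fixing of the randomness retains this much information.

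Otherwise, the relative entropy of $(J_1',\dots,J_k')$ from $(J_1,\dots,J_k)$ is
\[
\sum_{i\le k}I(J'_i;J'_{<i})\le k\,I(J'_k;J'_{<k})<k\eta .
\]
Let $\phi$ sample $\bx$ from its conditional law given $(J'_1,\dots,J'_k)$, and return a fixed value on tuples of probability zero. This map is symmetric, and $(J'_1,\phi(J'_1,\dots,J'_k))$ has exactly the law of $(J,\bx)$. Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta'=\delta/8$, $k=k(2,r,\delta')$ and $\eta=\delta'^2/k$. Choose $J=i$ with probability proportional to $\mu(R_i)$, and then choose $(\bx_1,\bx_2)$ uniformly in $R_J$. Given a protocol, let $Q$ be the leaf containing this input. We must achieve
\[\E\,|\avg(R_J\cap Q)-\avg(Q)|\le\delta.\]

Consider the potential $\E\ln\bigl(\mu(Q)/\mu(R_J\cap Q)\bigr)$. It is nonnegative, and it is at most $\ln s$ for the empty protocol. Condition on a leaf $Q$, and suppose that a player sends a further message $U$ there. The conditional value of the potential drops by
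\begin{equation}\label{eq:gain}
I(U;J)+\KL(P_U\,\|\,\mu_U),
\end{equation}
where $P_U$ is the conditional law of $U$, and $\mu_U$ is its law on a uniform input from $Q$.

Call $Q$ \emph{stable} if \eqref{eq:gain} is less than $\eta$ for every message of at most $k\lceil\log s\rceil$ bits. Run $\lceil\ln s/(\eta\delta')\rceil$ rounds, each of which extends every unstable leaf by a message witnessing its instability. The probability of being at an unstable leaf never increases, and each round lowers the potential by at least $\eta$ times that probability. So the final leaf is stable with probability at least $1-\delta'$. The cost is $\poly(\log r,\log s,1/\delta)$.

Condition on a stable leaf $Q$. Claim~\ref{cl:pin} provides samplers $\phi_1,\phi_2$ for the two players, each with error at most $\delta'$. Define $F$ and $F_0$ as in Claim~\ref{cl:plant}, with $\sigma$ the conditional law of $J$. Given $J$, the inputs $\bx_1,\bx_2$ are independent and uniform on the two sides of $R_J\cap Q$. Therefore
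\[
\E\,|F(J)-\avg(R_J\cap Q)|\le2\delta'.
\]
Stability for one-bit messages shows that each $\bx_j$ is within distance $\sqrt\eta\le\delta'$ of uniform on its side of $Q$. Hence $|F_0-\avg(Q)|\le4\delta'$. Finally, $\E|F(J)-F_0|\le\delta'$ by Claim~\ref{cl:plant}. The error is thus at most $7\delta'$ on each stable leaf, and the unstable leaves add at most $\delta'$.
\end{proof}

\section{Equivalence to the density increment and small area conjectures}\label{sec:equiv}

We first show that protocols which slightly change the density can be combined into an exact protocol. For matrices this follows from \cite{NW95,GL14}. For tensors the rank-halving step of \cite{NW95} needs a replacement.

A \emph{weighted expansion} of $T$ is an identity
\[
T(x)=\sum_{a=(a_1,\dots,a_\ell)}t_a\prod_jf_{j,a_j}(x_j),
\]
together with positive weights $w_j(\cdot)$ satisfying $\sum_bw_j(b)\le1$ for each $j$. Its \emph{value} is the maximum of $1/\prod_jw_j(a_j)$ over all $a$ with $t_a\neq0$. The \emph{weighted rank} $\wrk(T)$ is the infimum of these values, with $\wrk(0)=0$. It does not increase under restriction. A nonzero tensor of flattening rank at most $r$ has $1\le\wrk(T)\le r^\ell$.

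\begin{claim}\label{cl:weighted}
Suppose that $T$ vanishes on $A_1\times\dots\times A_\ell$. Then for some $j$, restricting $x_j$ to $A_j$ gives a tensor of weighted rank at most $(1-\frac1{3\ell})\wrk(T)$.
\end{claim}

\begin{proof}
Take an expansion of value $\rho$. For each $j$, go through the functions $f_{j,b}$ in order of nonincreasing weight. Whenever one of them agrees on $A_j$ with a combination of earlier ones, subtract that combination and call the result \emph{null}. Each old function is a combination of new functions of at least the same weight, so the rewritten expansion has value at most $\rho$.

The functions that are not null are linearly independent on $A_j$. Since $T$ vanishes on the box, every term with $t_a\ne0$ contains a null function. Let $\kappa_j$ be the total weight of the null functions of player $j$.

If some $\kappa_j\ge\frac1{2\ell}$, restrict $x_j$ to $A_j$, discard that player's null functions, and rescale the remaining weights. The value becomes at most $(1-\frac1{2\ell})\rho$. Otherwise, double the weight of every null function, and then divide all weights by $1+\frac1{2\ell}$. The value becomes at most $\rho\sqrt e/2\le(1-\frac1{3\ell})\rho$, even before restricting. Now let $\rho$ tend to $\wrk(T)$.
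\end{proof}

The next claim extends a lemma of Gavinsky and Lovett \cite{GL14} from matrices to tensors.

\begin{claim}\label{cl:clean}
A Boolean tensor of flattening rank at most $r$ and density $p<(2r)^{-\ell}$ vanishes on a box of size at least $2^{-\ell}$.
\end{claim}

\begin{proof}
We choose $A_1,\dots,A_\ell$ in turn. After $j$ steps, call $z\in X_{j+1}\times\dots\times X_\ell$ \emph{bad} if $T$ is not identically zero on $A_1\times\dots\times A_j\times\{z\}$. Let $p_j$ be the fraction of bad tuples, so that $p_0=p$.

Let $A_{j+1}$ consist of those $x$ for which $(x,z')$ is bad for at most a $2p_j$ fraction of the tuples $z'$. It contains at least half of $X_{j+1}$. Choose at most $r$ of its elements whose slices span the slices of all its elements. If $z'$ is bad after step $j+1$, then $(x,z')$ was bad for one of the chosen $x$. Hence $p_{j+1}\le2rp_j$. It follows that $p_\ell<1$, which means that $T$ vanishes on the box.
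\end{proof}

\begin{claim}\label{cl:protocol}
Let $T$ be Boolean, and let both $T$ and $1-T$ have flattening rank at most $r$. Suppose that on every box $B$ whose less frequent value has frequency $p\ge(2r)^{-\ell}$, there is a protocol of cost at most $K$ with
\[
\E\,|\avg(Q)-\avg(B)|\ge\eps p ,
\]
where $Q$ is the leaf of a uniform input from $B$. Then $\D(T)\le\poly(\ell,\log r,K,1/\eps)$.
\end{claim}

\begin{proof}
Consider such a box, and assume by symmetry that $\avg(B)=p$. Since $\E\avg(Q)=p$, the leaves of density at most $(1-\eps/4)p$ fill at least an $\eps/4$ fraction of $B$. One of them has relative size at least $\eps2^{-K}/4$. After $O(\ell\log r/\eps)$ such steps, Claim~\ref{cl:clean} applies. So every box contains a monochromatic box of relative size at least $2^{-K'}$, where $K'=\poly(\ell,\log r,K,1/\eps)$.

Delete repeated slices. A space of dimension $r$ contains at most $2^r$ Boolean vectors, so at most $2^{\ell r}$ inputs remain. The protocol runs in phases. At the start of a phase, the players split the current box as follows, without communicating. They take a large monochromatic box $A_1\times\dots\times A_\ell$ inside it. They apply Claim~\ref{cl:weighted} to whichever of $T$ and $1-T$ vanishes there, obtain an index $j$, and remove the piece $\{x_j\in A_j\}$. What remains is a box, and they repeat until it is empty. This yields $O(2^{K'}\ell r)$ pieces.

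Each player then announces the first step, if any, at which she was the chosen player and her input lay in the removed set. The earliest announcement identifies the piece containing the input. This takes $O(\ell(K'+\log(\ell r)))$ bits, and it multiplies $\wrk(T)\wrk(1-T)$ on the current box by at most $1-\frac1{3\ell}$. This product starts at no more than $r^{2\ell}$, and it is at least $1$ while the box is not monochromatic. Hence $O(\ell^2\log r)$ phases suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume the log-rank conjecture. For a large enough $C$ we have $L\ge8$, and the ones of $M$ can be partitioned into at most $2^L/4$ rectangles. This gives Conjecture~\ref{conj:area}. For Conjecture~\ref{conj:increment}, the parts of size less than $2^{-L}p$ have total size at most $p/4$. The parts with more than a quarter of their entries outside $G$ have total size at most $4p/L\le p/2$. Any remaining part is a suitable $R$.

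For the converse directions, take a Boolean matrix and increase $r$ by one, so that it also bounds the rank of the complement. We verify the hypothesis of Claim~\ref{cl:protocol} with $K$ and $1/\eps$ at most $\poly(L)$. So let $M$ be a submatrix of the given matrix or of its complement, with density $(2r)^{-2}\le p\le1/2$. Sizes are measured within $M$.

\emph{Assume Conjecture~\ref{conj:increment}.} Start with $G$ equal to the set of all ones. Repeatedly take a rectangle $R_i$ as in the conjecture and delete $G_i=G\cap R_i$ from $G$. Stop once the deleted entries have total size more than $p/L$. Each step deletes a set of size at least $2^{-L}p/L$, so there are at most $2^L+1$ steps. With $A=\sum_i\mu(R_i)$, the disjoint sets $G_i$ satisfy
\[
\sum_i\mu(G_i)\ge(p+1/L)A,\qquad\text{and}\qquad A\ge p/L .
\]
Apply Theorem~\ref{thm:main} with $\delta=1/(4L)$ and $\log s=O(L)$. Call a leaf \emph{heavy} if its density exceeds $p+1/(2L)$. The other leaves satisfy
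\[
\sum_i\ \sum_{Q\text{ not heavy}}\mu(G_i\cap Q)\le\sum_i\ \sum_{Q\text{ not heavy}}\mu(R_i\cap Q)\avg(R_i\cap Q)\le\Bigl(p+\frac3{4L}\Bigr)A .
\]
So the heavy leaves have total size at least $A/(4L)\ge p/(4L^2)$. Therefore $\E|\avg(Q)-p|\ge p/(8L^3)$.

\emph{Assume Conjecture~\ref{conj:area}.} Write $M=\sum_i\pm\mathbf 1_{R_i}$. Apply Theorem~\ref{thm:main} with $\delta=1/(8L)$ to those rectangles that have size at least $2^{-L}p/8$. The others have total size at most $p/8$. Let $\bar M$ be the matrix that equals $\avg(Q)$ on each leaf $Q$. Taking expectations over a uniform entry,
\[
\E(M-\bar M)^2=\E\,[M(M-\bar M)]\le\sum_i\bigl|\E\,[\mathbf 1_{R_i}(M-\bar M)]\bigr|\le\delta Lp+p/8=p/4 .
\]
The variance of $M$ is $p(1-p)\ge p/2$. Hence $\E|\bar M-p|\ge\E(\bar M-p)^2\ge p/4$.
\end{proof}

\begin{remark}
The proof applies to one matrix at a time, and to any $L\ge1$. If every submatrix of $M$ and of $1-M$ with density in $(0,1/2]$ has one of the two conjectured properties with parameter $L$, then $\D(M)\le\poly(L,\log r)$.
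\end{remark}

\section{Generalizing the method to tensors}\label{sec:tensors}

The proof of Theorem~\ref{thm:main} used that the players' inputs are independent given $J$. A two-party protocol only gives independence between two teams. We therefore build the samplers recursively, halving the team at each step.

For $S\subseteq[\ell]$ write $X_S=\prod_{j\in S}X_j$. The \emph{total correlation} of a random $\bx\in X_S$ is $\TC(\bx)=\sum_jH(\bx_j)-H(\bx)$. Equivalently, it is the relative entropy of the law of $\bx$ from the product of its marginals. Conditional versions are averages, as usual.

We need one identity. Let $P$ be a distribution on a product space, let $\nu$ be the product of its marginals, and partition the space into boxes $B$. Let $P^*$ be obtained by replacing each conditional distribution $P|_B$ by the product of its marginals. Since each $\nu|_B$ is a product distribution, the chain rule gives
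\begin{equation}\label{eq:chain}
\KL(P\|\nu)=\KL(P^*\|\nu)+\sum_BP(B)\,\TC(P|_B).
\end{equation}
In particular, conditioning on the transcript of a protocol does not increase total correlation on average.

Fix $T$ with $\Dcut(T)\le c$. Both $T$ and $1-T$ have flattening rank at most $r=2^c$. Set
\[
k=k(\ell,r,1/10),\qquad \delta=\frac1{100\ell},\qquad\eta=\Bigl(\frac{\delta}{\ell k}\Bigr)^2,\qquad \Lambda=\frac{11c}{\eta\delta^3}.
\]
The numbers $k$, $1/\delta$, $1/\eta$ and $\Lambda$ are all at most $\poly(\ell,c)$.

A \emph{test} for a team $S$ is a function on $X_S$ of the form $x\mapsto|T(x,z)-b|$, where $z\in X_{[\ell]\setminus S}$ and $b\in\{0,1\}$. A \emph{task} for $S$ consists of a finite random \emph{label} $J$, a jointly distributed input $\bx\in X_S$, and, for each label $a$, a convex combination $\lambda_a$ of tests. Its \emph{value} is $\E\lambda_J(\bx)$. It has \emph{complexity} at most $m$ if $J$ takes at most $e^m$ values and $\TC(\bx\mid J)\le m$.

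An \emph{imitation} consists of a distribution on a finite set of \emph{tags} and, for each $j\in S$, a sampler whose $k$ arguments are pairs of a label and a tag. It is run as follows. All pairs are drawn independently, each from a copy of $J$ and an independent tag. One pair is given to every player in $S$, and each player gets $k-1$ further pairs of her own. The \emph{loss} of the imitation is $\E\lambda_J(\tilde\bx)$, where $J$ is the common label and $\tilde\bx$ is the tuple of outputs.

\begin{claim}\label{cl:recursion}
Define $K_0(m)=2km$ and $K_h(m)=\Lambda m\,K_{h-1}(\Lambda m)$. Let $1\le|S|\le2^h$ and $m\ge2$. For every task for $S$ with complexity at most $m$ and value $v$, one of the following holds.
\begin{enumerate}
\item Some protocol among $S$, of cost at most $K_h(m)$, has a transcript $W$ with $I(W;J)\ge\eta$.
\item Some imitation has loss at most $v+4(2|S|-1)\delta$.
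\end{enumerate}
\end{claim}

\begin{proof}
For $|S|=1$ this follows from Claim~\ref{cl:pin}. Otherwise, split $S$ into nonempty teams $S'$ and $S''$ of size at most $2^{h-1}$, and write $\bx=(\bx',\bx'')$.

\emph{Sampling tests.} Let $P_a$ be the law of $\bx$ given $J=a$, and let $\nu_a$ be the product of its marginals on $X_{S'}$ and $X_{S''}$. Then $\E\KL(P_J\|\nu_J)\le\TC(\bx\mid J)\le m$. Put $t=\lceil8m/\delta^2\rceil$, and let $\hat\lambda_a$ be the average of $t$ tests drawn independently from the combination $\lambda_a$.

For each fixed $x$, Hoeffding's inequality gives $\E\exp\bigl(t(\hat\lambda_a(x)-\lambda_a(x))^2\bigr)\le3$. So we can fix the tests in such a way that $\E_{\nu_a}\exp\bigl(t(\hat\lambda_a-\lambda_a)^2\bigr)\le3$. The variational inequality $\E_Pg\le\KL(P\|\nu)+\ln\E_\nu e^g$ then shows that every distribution $P$ on $X_S$ satisfies
\begin{equation}\label{eq:pac}
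\bigl|\E_P\hat\lambda_a-\E_P\lambda_a\bigr|\le\sqrt{(\KL(P\|\nu_a)+\ln3)/t}.
\end{equation}

Each test has a $c$-bit protocol between the teams $S'$ and $S''$. Let $J^+$ consist of $J$ together with the transcripts, on input $\bx$, of these protocols for the $t$ tests in $\hat\lambda_J$. Put $m_1=m+tc\le10mc/\delta^2$. Then $J^+$ takes at most $e^{m_1}$ values, and
\[
\TC(\bx\mid J^+)\le\TC(\bx\mid J)+H(J^+\mid J)\le m_1.
\]

\emph{The protocol.} Call a transcript \emph{exhausted} if, conditioned on it, no protocol among $S$ of cost at most $K_{h-1}(\Lambda m)$ has information at least $\eta$ about $J^+$. Run $\lceil m_1/(\eta\delta)\rceil\le\Lambda m$ rounds, each of which extends every unexhausted transcript by such a protocol. Let $W$ be the final transcript. Its length is at most $K_h(m)$, so we are done unless
\begin{equation}\label{eq:noinfo}
I(W;J)<\eta .
\end{equation}
Since $H(J^+)\le m_1$, the transcript $W$ is exhausted with probability at least $1-\delta$. By \eqref{eq:chain}, $\TC(\bx\mid J^+,W)\le m_1$. Call $w$ \emph{good} if it is exhausted and $\TC(\bx\mid J^+,W=w)\le m_1/\delta$. Then $W$ is good with probability at least $1-2\delta$.

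\emph{Making the two teams independent.} Given $(J^+,W)$, draw $\bx^*$ by sampling its two halves independently from the conditional laws of $\bx'$ and $\bx''$. For a fixed $J=a$, the values of $(J^+,W)$ partition $X_{S'}\times X_{S''}$ into rectangles on which $\hat\lambda_a$ is constant. Hence $\hat\lambda_J(\bx^*)=\hat\lambda_J(\bx)$.

By \eqref{eq:chain} for two factors, the law $P_a^*$ of $\bx^*$ given $J=a$ satisfies $\KL(P_a^*\|\nu_a)\le\KL(P_a\|\nu_a)$. Apply \eqref{eq:pac} to both $P_a$ and $P_a^*$, and average over $a$. Writing $v_w=\E[\lambda_J(\bx^*)\mid W=w]$, we get
\begin{equation}\label{eq:value}
\E\,v_W\le v+2\sqrt{(m+\ln3)/t}\le v+\delta .
\end{equation}

\emph{Combining two imitations.} Condition on a good $w$. For a value $a^+$ of $J^+$, let $a$ be the corresponding value of $J$. Define a task for $S'$ with label $J^+$, input $\bx'$, and
\[
\lambda'_{a^+}(x')=\E\bigl[\lambda_a(x',\bx'')\mid J^+=a^+\bigr].
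\]
This is a convex combination of tests for $S'$. The task has value $v_w$ and complexity at most $m_1/\delta\le\Lambda m$. Because $w$ is exhausted, the induction hypothesis gives an imitation with loss $v'\le v_w+4(2|S'|-1)\delta$.

Next define a task for $S''$ with label $J^+$, input $\bx''$, and $\lambda''_{a^+}(x'')=\E\lambda_a(\tilde\bx',x'')$. Here $\tilde\bx'$ is the output of the first imitation when its common label is $a^+$. This task has value $v'$, so in the same way it has an imitation with loss at most $v'+4(2|S''|-1)\delta$.

Run the two imitations together, using a pair of independent tags as the tag. Given the common label, their outputs are independent. Thus the joint output $\tilde\bx$ satisfies
\[
\E\lambda_J(\tilde\bx)\le v_w+4(2|S|-2)\delta .
\]

\emph{Returning to the label $J$.} The imitation just built takes labels distributed as $J^+$ given $w$. Add to each tag a random table that assigns to every $a$ a sample of $J^+$ given $J=a$ and $W=w$, chosen arbitrarily if this event is impossible. This gives an imitation with the same loss whose labels are distributed as $J$ given $w$.

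Now run it on labels drawn from the unconditioned law of $J$. It uses at most $\ell k$ independent labels, so its loss changes by at most $\ell k$ times the total variation distance between the two laws. By \eqref{eq:noinfo}, this change is at most $\ell k\sqrt\eta=\delta$ on average over $w$.

For each $w$ that is not good, take any imitation; its loss is at most $1$. By \eqref{eq:value}, the average loss over all $w$ is at most
\[
(v+\delta)+4(2|S|-2)\delta+\delta+2\delta=v+4(2|S|-1)\delta .
\]
Some $w$ does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensors}]
We verify the hypothesis of Claim~\ref{cl:protocol}. Let $B$ be a box whose less frequent value has frequency $p\ge(2r)^{-\ell}$. Define a task for the team $[\ell]$ as follows. The label $J$ is a uniform bit, the input $\bx$ is uniform on $B\cap T^{-1}(J)$, and $\lambda_b=|T-b|$. Its value is $0$. Given $J$, the input has relative entropy at most $\ln(1/p)$ from the uniform distribution on $B$, which is a product distribution. So the complexity is at most $m=\ell\ln(2r)$.

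Suppose that some imitation has loss at most $8\ell\delta=0.08$. In the notation of Claim~\ref{cl:plant}, this means that $\E[F\mid J=1]-\E[F\mid J=0]\ge0.84$. Then $\E|F-F_0|\ge0.42$, which contradicts the choice of $k$.

By Claim~\ref{cl:recursion} with $h=\lceil\log\ell\rceil$, there is therefore a protocol with $I(W;J)\ge\eta$ and cost
\[
K_h(m)\le(\ell c)^{O(\log^2\ell)}.
\]
Let $\tau$ be the total variation distance between the laws of $W$ given $J=0$ and given $J=1$. Since $J$ is a uniform bit, $\tau\ge I(W;J)\ge\eta$. For a uniform input from $B$ we obtain
\[
\E\,|\avg(Q)-\avg(B)|=2p(1-p)\tau\ge\eta p .
\]
Claim~\ref{cl:protocol} completes the proof.
\end{proof}

\section{A nearly quadratic gap for three players}\label{sec:gap}

A DNF is \emph{unambiguous} if every input satisfies at most one of its terms. We use the following result of Pabbaraju \cite[Theorem 1]{Pab26}. For every $n\ge2$ there are an unambiguous DNF on $N=n^2$ variables, with terms of width at most $d=\Theta(n)$, and a rejected input $u$ whose certificate complexity is $\Omega(n^2)$. That is, if no term is consistent with $u$ on a set $F$ of variables, then $|F|=\Omega(n^2)$. The lower bound below adapts the blockwise density argument of \cite{GLMWZ16} to a triangle of players.

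\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $b=\max\{64,\lceil10\log(5d)\rceil\}$. The three players hold $\alpha,\beta,\gamma\in(\mathbb F_2^b)^N$. These determine three strings in $\{0,1\}^N$, whose $i$th bits are
\[
\langle\alpha_i,\beta_i\rangle,\qquad\langle\beta_i,\gamma_i\rangle,\qquad\langle\gamma_i,\alpha_i\rangle .
\]
Let $T=1$ if some term is satisfied by all three strings.

In any cut, the team of two players knows one of the strings. It names the only term that this string satisfies, or reports that there is none. The third player replies with her blocks for the variables of that term, and the team announces the answer. Hence $\Dcut(T)=O(n\log n)$.

Now take a three-party protocol of cost $K$. Let $\mathcal E$ be the set of inputs on which all three strings equal $u$. For uniform $(\alpha_i,\beta_i,\gamma_i)$, every nonempty sum of the three inner products has bias at most $2^{-b}$. So $\mathcal E$ is a product of $N$ sets, each of cardinality at least $2^{3b}/9$. Some leaf $Q$, on which $T=0$, contains at least a $2^{-K}$ fraction of $\mathcal E$. Let $\mathbf e$ be uniform on $\mathcal E\cap Q$, and write $\mathbf e_i=(\alpha_i,\beta_i,\gamma_i)$.

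Choose a maximal set $F\subseteq[N]$ for which some value of $\mathbf e_F$ has probability at least $2^{-2.9b|F|}$. Every value has probability at most $2^K(9\cdot2^{-3b})^{|F|}$, and so $|F|\le20K/b$. Condition on the chosen value. By maximality, for every $Y$ disjoint from $F$, each value of $\mathbf e_Y$ now has probability at most $2^{-2.9b|Y|}$. Thus each value of $\alpha_Y$ has probability at most $2^{-0.9b|Y|}$, and the same holds for $\beta_Y$ and $\gamma_Y$.

Suppose that some term is consistent with $u$ on $F$, and let $V$ be the set of its variables outside $F$. Draw $\alpha,\beta,\gamma$ independently from their conditioned marginals. The resulting input lies in $Q$, and its three strings agree with $u$ on $F$.

Consider the parity of the bits indexed by $Y_1,Y_2,Y_3\subseteq V$ in the three strings, where the sets are not all empty. By symmetry, assume that $Y_1$ is the largest. Fix $\gamma$. The bias of the parity is then $y^{\mathsf T}\mathsf H z$, where $\mathsf H$ is the Hadamard matrix of order $2^{b|Y_1|}$, and the entries of $y$ and $z$ are bounded in absolute value by the laws of $\alpha_{Y_1}$ and $\beta_{Y_1}$. Since $\|y\|_2,\|z\|_2\le2^{-0.45b|Y_1|}$, the bias has absolute value at most
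\[
2^{-0.4b|Y_1|}\le2^{-0.1b(|Y_1|+|Y_2|+|Y_3|)}.
\]
These bounds sum to at most $(1+2^{-0.1b})^{3d}-1\le e^{3/5}-1<1$. By Fourier inversion, every pattern of the $3|V|$ bits has positive probability. So some input in $Q$ satisfies the term with all three strings, contradicting $T=0$ on $Q$.

Therefore $|F|=\Omega(n^2)$, and $K\ge b|F|/20=\Omega(n^2\log n)$.
\end{proof}

\begin{question}
Is $\D(T)\le\poly(\ell,\Dcut(T))$, with an exponent that does not depend on $\ell$?
\end{question}

\end{document}
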